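\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{frem}[lemma]{Final remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\absconv}{\operatorname{absconv}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{\bf A short proof of Junge's volume estimate for subspaces of spaces with unconditional basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a $k$-dimensional subspace of an $n$-dimensional normed space with a $1$-unconditional basis. We give a short proof that $B_E\subset\absconv\{x_1,\dots,x_k\}$ for some $x_1,\dots,x_k\in E$ with
\[
\left(\frac{|\absconv\{x_1,\dots,x_k\}|}{|B_E|}\right)^{1/k}\le e^2\,\frac nk .
\]
This contains a theorem of Junge, in which the bound is $(en/k)^2$. The only result quoted in the proof is Busemann's theorem on hyperplane sections.
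\end{abstract}

\section*{Introduction}

Long before Klartag and Lehec \cite{KL} settled the hyperplane problem, Bourgain had solved it for bodies that lie in an unconditional body of comparable volume. This led V.~Milman to the following question (see \cite{JU}).

\medskip
{\bf Question:} {\it Take a subspace of proportional dimension in a space with unconditional basis. Does its unit ball lie in an unconditional body of comparable volume?}
\medskip

Throughout, spaces are real, $1\le k\le n$, unconditional means $1$-unconditional, and $|\cdot|$ denotes volume in the appropriate dimension. The answer to the question is the main result of \cite{JU}.

\begin{theorem}[Junge]
If $E$ is a $k$-dimensional subspace of an $n$-dimensional space $X$ with unconditional basis, then some cross-polytope $C=\absconv\{x_1,\dots,x_k\}\subset E$ satisfies $B_E\subset C$ and $(|C|/|B_E|)^{1/k}\le (en/k)^2$.
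\end{theorem}

Junge first applies Lozanovskii's lemma \cite{LO} in dimension $n$ and passes to a subspace of $\ell_1^n$, using the Meyer--Pajor estimates for sections of $\ell_p^n$-balls \cite{MP}. He then selects $k$ coordinates by means of polarity, the determinant formula for zonotopes and Reisner's inverse Santal\'o inequality \cite{RE}. Each of the two steps costs a factor $en/k$.

We select the coordinates first, in the given norm, and apply Lozanovskii's argument afterwards in dimension $k$. Then no estimate for sections of $\ell_p^n$-balls, no duality and no determinant is needed, and one factor $n/k$ disappears.

\begin{theorem}
In theorem 1 the cross-polytope $C$ can be chosen so that
\[
\frac{|C|}{|B_E|}\le\binom nk\frac{k^k}{k!}\le\Big(e^2\,\frac nk\Big)^k .
\]
\end{theorem}

Since $n/k\ge1$, this implies theorem 1 with its constant. To describe the selection, use the basis to identify $X$ with $\R^n$. For $\sigma\subset\{1,\dots,n\}$ let $x_\sigma$ be the vector obtained from $x$ by replacing the coordinates outside $\sigma$ by zero, and put
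\[
B_\sigma=\{x\in E:\ \|x_\sigma\|\le1\}.
\]

\begin{theorem}
With the convention $1/\infty=0$,
\[
\frac1{|B_E|}\ \le\sum_{\card\sigma=k}\frac1{|B_\sigma|}.
\]
\end{theorem}

The proof consists in viewing the reciprocal volume as a function of $n$ weights on the coordinates. This function is convex in each weight and homogeneous of degree $k$, and these two properties suffice.

The closest earlier work is that of Campi and Gronchi. For $X=\ell_1^n$, theorem 3 is Reisner's inequality for zonotopes. For $X=\ell_p^n$ it is their estimate for polars of $L_p$-zonotopes \cite{CG2}. The convexity that we use is a case of their theorem on polars of shadow systems \cite{CG1}, and we deduce it from Busemann's theorem as is done in \cite[Section 3.2]{CFPP}. Theorem 3 would also follow from Busemann's conjecture that his $k$-dimensional area density extends to a convex function on $k$-vectors, which Burago and Ivanov \cite{BI} proved for $k=2$. What we add is the passage from convexity in each weight to theorem 3, and its use for Milman's question.

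The paper \cite{JU} also contains logarithmic estimates for the hyperplane problem. Up to the values of the constants these are now covered by \cite{KL}, and we do not discuss them.

\section*{Proofs}

We write $tx=(t_ix_i)_1^n$ for the coordinatewise product, $\one_\sigma$ for the indicator vector of $\sigma$, and $\one=(1,\dots,1)$. The subspace $E$ carries the Euclidean structure of $\R^n$. Unconditionality and convexity give $\|x\|\le\|y\|$ whenever $|x_i|\le|y_i|$ for all $i$. We use the following classical consequence of the Brunn--Minkowski inequality; the final remark recalls the proof of the case needed here.

\medskip
{\bf Busemann's theorem} \cite{BU}{\bf .} {\it If $K\subset\R^m$, $m\ge2$, is an origin-symmetric convex body, then $u\mapsto\|u\|_2/|K\cap u^\perp|$, extended by $0$ at $u=0$, is a norm.}
\medskip

For $t\in\R^n$ define
\[
\Phi(t)=\frac1{|\{x\in E:\ \|tx\|\le1\}|}\ \in[0,\infty).
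\]

\begin{lemma}
$\Phi$ is convex in each variable separately.
\end{lemma}

{\bf Proof:} Fix $i$ and a vector $t$ with $t_i=0$. The set
\[
K=\{(x,w)\in E\times\R:\ \|tx+we_i\|\le1\}
\]
is a closed, symmetric, convex neighbourhood of $0$, and
\[
\Phi(t+se_i)=\frac1{V(s)},\qquad\text{where}\quad V(s)=|\{x\in E:\ (x,sx_i)\in K\}|.
\]
To prove that $1/V$ is convex we may assume that $K$ is bounded. Indeed, we can intersect $K$ with larger and larger Euclidean balls, and convexity passes to the pointwise limit.

Choose $a\in E$ with $\langle a,x\rangle=x_i$ for all $x\in E$. The graph $\{(x,sx_i):x\in E\}$ is the hyperplane orthogonal to $u_s=(-sa,1)$, and projecting it onto $E$ divides volumes by $\|u_s\|_2$. Hence
\[
\frac1{V(s)}=\frac{\|u_s\|_2}{|K\cap u_s^\perp|}.
\]
As $u_s$ is affine in $s$, this is convex by Busemann's theorem. \qed

{\bf Proof of theorem 3:} Let $0<p<1$. Write $p=p\cdot1+(1-p)\cdot0$ and apply lemma 1 to each of the $n$ variables in turn:
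\[
\frac{p^k}{|B_E|}=\Phi(p\one)\le\sum_{\sigma\subset\{1,\dots,n\}}p^{\card\sigma}(1-p)^{n-\card\sigma}\,\Phi(\one_\sigma).
\]
Here $\Phi(\one_\sigma)=1/|B_\sigma|$. If the map $x\mapsto x_\sigma$ is not injective on $E$, then $B_\sigma$ is a cylinder of infinite volume. So all terms with $\card\sigma<k$ vanish. Divide by $p^k$ and let $p\to0$. Only the terms with $\card\sigma=k$ remain. \qed

The second lemma is Lozanovskii's \cite{LO}, with its usual proof.

\begin{lemma}
Every unconditional convex body $B\subset\R^k$ lies in a cross-polytope $C$ with $|C|\le\frac{k^k}{k!}|B|$.
\end{lemma}

{\bf Proof:} Rescale the coordinates so that the maximum of $\prod_i|z_i|$ over $z\in B$ is attained at $(1,\dots,1)$. Then $B\supset[-1,1]^k$, so $|B|\ge2^k$. For $z\in B$ and $0\le s\le1$, the point $(1-s+s|z_i|)_1^k$ belongs to $B$, and therefore
\[
\prod_{i=1}^k(1-s+s|z_i|)\le1 .
\]
Differentiating at $s=0$ gives $\sum_i|z_i|\le k$. Thus $B$ lies in $C=\absconv\{ke_1,\dots,ke_k\}$, which has volume $(2k)^k/k!$. \qed

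{\bf Proof of theorem 2:} By theorem 3 there is a set $\sigma$ with $k$ elements such that
\[
|B_\sigma|\le\binom nk|B_E|.
\]
Since this volume is finite, $x\mapsto x_\sigma$ is injective on $E$, and hence an isomorphism from $E$ onto $\R^\sigma$. It maps $B_\sigma$ onto the unconditional body $B_X\cap\R^\sigma$. By lemma 2 there is a cross-polytope $C=\absconv\{x_1,\dots,x_k\}\subset E$ with $B_\sigma\subset C$ and $|C|\le\frac{k^k}{k!}|B_\sigma|$. Moreover $B_E\subset B_\sigma$, because $\|x_\sigma\|\le\|x\|$. Finally, $k!\ge(k/e)^k$ gives
\[
\frac{|C|}{|B_E|}\le\binom nk\frac{k^k}{k!}\le\frac{n^kk^k}{(k!)^2}\le\Big(e^2\,\frac nk\Big)^k .
\]
This proves theorem 2, and with it theorem 1. \qed

\begin{rem}\rm
Theorem 3 is sharp. Let $n=mk$, split the coordinates into $k$ blocks of size $m$, and let $E\subset\ell_1^n$ consist of the vectors that are constant on each block. For the $m^k$ sets $\sigma$ that meet every block once we have $B_\sigma=mB_E$. For the other sets with $k$ elements, $|B_\sigma|=\infty$. So equality holds. We do not claim that the order $n/k$ in theorem 2 is optimal.
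\end{rem}

\begin{frem}\rm
For completeness we recall the classical argument behind Busemann's theorem, in the form used in lemma 1. It shows that everything above rests on the Brunn--Minkowski inequality alone.

Let $K$ be bounded and $a\ne0$ (if $a=0$, then $V$ is constant). Let $g(r,w)$ be the $(k-1)$-dimensional volume of $\{x\in E: x_i=r,\ (x,w)\in K\}$. By Brunn--Minkowski $g$ is log-concave, hence continuous in the interior of its support. By Fubini and symmetry, $V(s)=\int_0^\infty g(r,sr)\,dr$ up to a constant factor, which we drop.

Let $s=\lambda_0s_0+\lambda_1s_1$ with $\lambda_j>0$ and $\lambda_0+\lambda_1=1$. For $0<v<1$ define increasing $C^1$ functions $r_j(v)$ by
\[
\int_0^{r_j}g(\rho,s_j\rho)\,d\rho=vV(s_j),\qquad\text{so that}\quad g(r_j,s_jr_j)\,r_j'=V(s_j).
\]
Put $r=(\lambda_0/r_0+\lambda_1/r_1)^{-1}$ and $\theta_j=\lambda_jr/r_j$. Then
\[
\theta_0+\theta_1=1,\qquad (r,sr)=\sum_j\theta_j\,(r_j,s_jr_j),\qquad r'=\sum_j\theta_j\,\frac{\theta_jr_j'}{\lambda_j}.
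\]
Log-concavity and the inequalities between the arithmetic, geometric and harmonic means give
\[
g(r,sr)\,r'\ \ge\ \prod_j\Big(\frac{\theta_jV(s_j)}{\lambda_j}\Big)^{\theta_j}\ \ge\ \Big(\sum_j\frac{\lambda_j}{V(s_j)}\Big)^{-1}.
\]
Integrating over $0<v<1$, we obtain $1/V(s)\le\lambda_0/V(s_0)+\lambda_1/V(s_1)$.
\end{frem}

\begin{thebibliography}{CFPP}

\bibitem[BI]{BI} D.~Burago and S.~Ivanov, Minimality of planes in normed spaces, Geom. Funct. Anal. 22 (2012); arXiv:1204.1543.

\bibitem[BU]{BU} H.~Busemann, A theorem on convex bodies of the Brunn--Minkowski type, Proc. Nat. Acad. Sci. U.S.A. 35 (1949), 27--31.

\bibitem[CG1]{CG1} S.~Campi and P.~Gronchi, On volume product inequalities for convex sets, Proc. Amer. Math. Soc. 134 (2006), 2393--2402.

\bibitem[CG2]{CG2} S.~Campi and P.~Gronchi, Volume inequalities for $L_p$-zonotopes, Mathematika 53 (2006), 71--80.

\bibitem[CFPP]{CFPP} D.~Cordero-Erausquin, M.~Fradelizi, G.~Paouris and P.~Pivovarov, Volume of the polar of random sets and shadow systems, Math. Ann. 362 (2015); arXiv:1311.3690.

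\bibitem[JU]{JU} M.~Junge, Proportional subspaces of spaces with unconditional basis have good volume properties, Geometric Aspects of Functional Analysis (Israel, 1992--1994), Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995, 121--129; arXiv:math/9312208.

\bibitem[KL]{KL} B.~Klartag and J.~Lehec, Affirmative resolution of Bourgain's slicing problem using Guan's bound, Geom. Funct. Anal. 35 (2025).

\bibitem[LO]{LO} G.~Ya.~Lozanovskii, On some Banach lattices, Siberian Math. J. 10 (1969), 419--431.

\bibitem[MP]{MP} M.~Meyer and A.~Pajor, Sections of the unit ball of $\ell_p^n$, J. Funct. Anal. 80 (1988), 109--123.

\bibitem[RE]{RE} S.~Reisner, Zonoids with minimal volume-product, Math. Z. 192 (1986), 339--346.

\end{thebibliography}

\noindent 2020 Mathematics Subject Classification: 52A21, 52A40, 46B07.

\noindent Key words: volume ratio, unconditional basis, Busemann's theorem, separate convexity.

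\end{document}
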